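\documentclass[11pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}

\begin{document}

\title[Ignition fronts and the center of mass]{Ignition Fronts in Time Heterogeneous and Random Media via the Center of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35C07, 35K55, 35K57}
\keywords{transition front, ignition nonlinearity, center of mass, random traveling wave.}

\begin{abstract}
We give a short proof of the theorems of W.~Shen and Z.~Shen on transition fronts for $u_t=u_{xx}+f(t,u)$ with a general, periodic or random ignition nonlinearity. The solution with Heaviside initial data is observed from its center of mass. The speed of this point is bounded below, and it is large whenever the hot region reaches far ahead of it. These two facts make a single exponential function a barrier for all time, and the width of the front is therefore bounded. No result on traveling waves or spreading speeds is used.
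\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

This paper concerns fronts of the equation
\begin{equation}\label{main-eqn}
u_t=u_{xx}+f(t,u),\quad x\in\R,\ t\in\R,
\end{equation}
in which $u$ is a temperature and the reaction $f$ is switched off below an ignition threshold $\theta\in(0,1)$. When $f$ does not depend on $t$, there is a traveling wave connecting $1$ to $0$, unique up to translation (see \cite{Ka62,FiMc77}). In space periodic media its role is taken by pulsating fronts (see \cite{BeHa02}). For media with no such structure, one uses the following notion of Berestycki and Hamel \cite{BeHa12}.

\begin{defn}\label{def-front}
A solution $u$ of \eqref{main-eqn} on $\R\times\R$ is a {\rm transition front} if, for some function $\xi:\R\to\R$,
\[
\lim_{x\to-\infty}u(t,x+\xi(t))=1\quad\text{and}\quad\lim_{x\to\infty}u(t,x+\xi(t))=0\quad\text{uniformly in }t\in\R.
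\]
\end{defn}

In space heterogeneous ignition media, transition fronts were constructed by Nolen and Ryzhik \cite{NoRy09}, by Mellet, Roquejoffre and Sire \cite{MeRoSi10}, and in greater generality by Zlato\v{s} \cite{Zl13}. The time heterogeneous case is due to W.~Shen and Z.~Shen \cite{ShSh17}. Uniqueness, stability and wider classes of reactions were then treated in \cite{ShSh17b,Zl17}. We work under the hypotheses of \cite{ShSh17}:

\begin{itemize}
\item[\rm(H1)] For some $\theta\in(0,1)$ and every $t$, the function $f(t,\cdot)$ is zero on $(-\infty,\theta]\cup\{1\}$, positive on $(\theta,1)$, negative on $(1,\infty)$, and $C^1$ on $[\theta,\infty)$. Moreover, $f$ is locally H\"older continuous in $t$ uniformly in $u$, and locally Lipschitz continuous in $u$ uniformly in $t$.
\item[\rm(H2)] One has $f_{\inf}(u)\le f(t,u)\le f_{\sup}(u)$ on $\R\times[\theta,1]$. Here $f_{\inf}$ and $f_{\sup}$ are Lipschitz functions which are $C^1$ on $[\theta,\infty)$, vanish on $[0,\theta]\cup\{1\}$, and satisfy $0<f_{\inf}<f_{\sup}$ on $(\theta,1)$ and $f_{\sup}'(1)\le f_{\inf}'(1)<0$.
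\end{itemize}

Our purpose is to give a simple proof of the main theorem of \cite{ShSh17}. We state it with an explicit function $v$ in (iv).

\begin{thm}\label{thm-main}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(1)] There is a transition front $u$ of \eqref{main-eqn} for which $\xi\in C^1(\R)$, $u(t,\xi(t))=\theta$ for all $t$, and
\begin{itemize}
\item[\rm(i)] $u_x<0$ on $\R\times\R$;
\item[\rm(ii)] $\sup_{t\in\R}u_x(t,\xi(t))<0$;
\item[\rm(iii)] $\sup_{t\in\R}|\xi'(t)|<\infty$;
\item[\rm(iv)] for all $t$, $u(t,x+\xi(t))\ge v(x)$ if $x\le0$ and $u(t,x+\xi(t))\le v(x)$ if $x\ge0$, where, for some $c>0$,
\begin{equation}\label{def-v}
v(x)=\begin{cases}1-(1-\theta)e^{cx},&x\le0,\\ \theta e^{-cx},&x\ge0.\end{cases}
\end{equation}
\end{itemize}
\item[\rm(2)] If $f$ is $T$-periodic in $t$, this front is a periodic traveling wave. That is, $u(t,x)=\Phi(t,x-c_Tt)$, where $c_T\in\R$ and $\Phi:\R\times\R\to(0,1)$ is $T$-periodic in $t$, solves $\Phi_t=\Phi_{xx}+c_T\Phi_x+f(t,\Phi)$, and tends to $1$ and $0$ as $x\to-\infty$ and $x\to\infty$, uniformly in $t$.
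\end{itemize}
\end{thm}

The same construction covers random media. Let $\{\si_t\}_{t\in\R}$ be a jointly measurable, measure preserving flow on a probability space $(\Om,\mathcal F,P)$, and consider
\begin{equation}\label{random-eqn}
u_t=u_{xx}+f(\si_t\om,u),\quad x\in\R,\ t\in\R,
\end{equation}
under the hypothesis
\begin{itemize}
\item[\rm(H3)] $f:\Om\times\R\to\R$ is measurable, and $(t,u)\mapsto f(\si_t\om,u)$ satisfies (H1) and (H2) for every $\om$.
\end{itemize}
The threshold $\theta$ is fixed, but the other data in (H1) and (H2) may depend on $\om$.

\begin{defn}[\cite{Sh04}]\label{def-random}
A {\rm random traveling wave} of \eqref{random-eqn} is a family of solutions on $\R\times\R$ of the form $u(t,x;\om)=\Psi(x-\xi(t;\om),\si_t\om)$, where $\Psi,\xi:\R\times\Om\to\R$ are measurable and, for each $\om$, the limits in Definition \ref{def-front} hold with $\xi=\xi(\cdot;\om)$.
\end{defn}

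We also obtain the second theorem of \cite{ShSh17}. Below, $C^b_{\rm unif}(\R)$ is the space of bounded uniformly continuous functions with the supremum norm.

\begin{thm}\label{thm-random}
Assume {\rm(H3)}.
\begin{itemize}
\item[\rm(1)] There is a random traveling wave of \eqref{random-eqn} with $\xi(\cdot;\om)\in C^1(\R)$ and $u(t,\xi(t;\om);\om)=\theta$ for all $t$ and $\om$.
\item[\rm(2)] If the flow is ergodic, there are $c^*\in\R$ and $\Psi^*\in C^b_{\rm unif}(\R)$, with $\Psi^*(-\infty)=1$ and $\Psi^*(\infty)=0$, such that almost surely
\[
\lim_{t\to\infty}\frac{\xi(t;\om)}{t}=c^*,\qquad\lim_{t\to\infty}\frac1t\int_0^t\Psi(x,\si_r\om)\,dr=\Psi^*(x)\quad\text{for all }x\in\R.
\]
\item[\rm(3)] In the case of a compact flow, the map $\om\mapsto\Psi(\cdot,\om)\in C^b_{\rm unif}(\R)$ is continuous at each point of a residual, flow invariant set $\Om_0\subset\Om$.
\end{itemize}
\end{thm}

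In (3), the case of a compact flow means that $\Om$ is a compact Hausdorff space and that $\si$ and $f$ are continuous. The continuity of $f$ is implicit in \cite{ShSh17}, and it cannot be omitted. Indeed, if $\Om=[0,1]$, $\si_t={\rm id}$ and $f(\om,u)=(1+\mathbf 1_{\Q}(\om))f_{\inf}(u)$, then $\Psi(\cdot,\om)$ is one classical wave profile for rational $\om$ and a different one for irrational $\om$.

Let us compare our proof with the earlier ones. The main difficulty is to bound the width of the interface uniformly in time. The shortest earlier argument that we know is that of Zlato\v{s} \cite{Zl13,Zl17}, which is also the basis of the width estimate in \cite{ShSh17}. It follows two points, a level set of $u$ and the position of the lowest exponential $e^{-\mu(x-y)}$ lying above $u$. The first is shown to advance at a definite average speed, by the spreading or stability theory of a homogeneous equation. The second is shown to be slow whenever it is far ahead of the first. An argument by contradiction then bounds their distance, and a further step controls the levels near $1$. In \cite{ShSh17}, where the level sets can move backwards, the exponential decay in (iv) requires an additional sliding iteration. The periodic and random statements are deduced there from the theory in \cite{Sh04}.

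We follow just one point, the mean $m(t)$ of the probability density $-u_x(t,\cdot)$. Its speed is given exactly by $m'(t)=\int_\R f(t,u)\,dx$, so it never moves backwards. After an initial unit of time, we have two elementary inequalities:
\[
m'(t)\ge2\mu,\qquad\text{and}\qquad m'(t)\ge\be\,(x-m(t))\quad\text{if }u(t,x)\ge\la.
\]
Here $\mu,\be>0$, and $\la$ is slightly above $\theta$. Hence, at any point far ahead of $m(t)$, either the reaction is weak or the frame is moving fast. In both cases an exponential carried by $m(t)$ dominates the reaction, so one application of the maximum principle bounds the front from above for all time. The bound from below follows because the masses on the two sides of $m(t)$ balance. The proof uses no homogeneous waves, no spreading theorem and no level set dynamics. On the other hand, it relies on $f\ge0$ and on $f$ being independent of $x$, and it does not give the more general results of \cite{Zl13,Zl17}.

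Several ingredients are borrowed. The quantity $\int f\,dx$ is the bulk burning rate of Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR00}, who bounded it below by weighing the reaction against the gradient. The width of a pulsating front was estimated in terms of its speed in \cite{Zl11}. The use of a slowly decaying exponential, with a level $\la>\theta$ below which $f(t,u)/u$ is small, comes from \cite{Zl13}. The heat kernel argument for steepness is that of \cite{Sh99,ShSh17}. The monotone convergence of profiles issued from Heaviside data goes back to \cite{KPP37} and was carried to heterogeneous media in \cite{Sh04,Na15}; we prove it with the determinant of Karlin and McGregor \cite{KaMc59}. What we have not found in earlier work is the barrier attached to the center of mass in Section \ref{sec-width}.

Section \ref{sec-approx} introduces the approximating solutions, and Section \ref{sec-width} bounds their width. Steepness and decay are derived in Section \ref{sec-steep}. Theorems \ref{thm-main} and \ref{thm-random} are proved in Sections \ref{sec-front} and \ref{sec-random}.

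\section{Approximating Solutions}\label{sec-approx}

Hypotheses (H1) and (H2) are in force in Sections \ref{sec-approx}--\ref{sec-front}. Let $K$ be a Lipschitz constant of all the functions $f(t,\cdot)$ on $[0,1]$. Then
\begin{equation}\label{f-bound}
0\le f(t,u)\le K\min\{(u-\theta)^+,\,1-u\},\quad u\in[0,1].
\end{equation}
All constants in Sections \ref{sec-approx}--\ref{sec-steep} depend only on $K$, $\theta$ and $f_{\inf}$.

Let $H=\mathbf 1_{(-\infty,0]}$ and $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. For $s\in\R$, let $u(t,x;s)$, $t\ge s$, be the bounded solution of \eqref{main-eqn} with $u(s,\cdot;s)=H$. We drop $s$ from the notation when it is fixed. By standard theory (see \cite{Fri64}), $u$ is classical for $t>s$, is continuous except at $(s,0)$, and satisfies
\begin{equation}\label{duhamel}
u(t)=G_{t-\tau}*u(\tau)+\int_\tau^tG_{t-r}*f(r,u(r))\,dr,\quad s\le\tau<t.
\end{equation}
By comparison, $0\le u\le1$ and $u$ is nonincreasing in $x$.

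\begin{lem}\label{lem-basic}
Let $L=1+2K$.
\begin{itemize}
\item[\rm(i)] $|u_x|\le L$ for $t\ge s+1$, and $|u_{xx}|\le L^2$ for $t\ge s+2$.
\item[\rm(ii)] $-u_x(t)\ge e^{-K(t-\tau)}G_{t-\tau}*(-u_x(\tau))$ for $s\le\tau<t$, where $-u_x(s)$ is the Dirac mass at $0$. In particular, $u_x<0$ for $t>s$.
\item[\rm(iii)] $u(t)-H$ is integrable. The center of mass $m(t)=\int_\R(u(t)-H)\,dx$ is $C^1$ on $[s,\infty)$, with $m(s)=0$ and
\begin{gather}
m'(t)=\int_\R f(t,u(t,x))\,dx\ge0,\label{speed}\\
\int_{-\infty}^x(1-u(t,z))\,dz-\int_x^\infty u(t,z)\,dz=x-m(t),\quad x\in\R.\label{balance}
\end{gather}
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $\tau=t-1$ in \eqref{duhamel}. Since $\|G_r'\|_{L^1}\le r^{-1/2}$ and $0\le f\le K$, we get $|u_x|\le1+2K$. If $t\ge s+2$, the functions $u(\tau)$ and $f(r,u(r))$ in this formula have Lipschitz constants $L$ and $KL$ in $x$. Placing one derivative on them and one on the kernel gives $|u_{xx}|\le L+2KL=L^2$.

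(ii) For $h>0$, the function $w=u(t,x)-u(t,x+h)\ge0$ satisfies $w_t\ge w_{xx}-Kw$. Hence $w(t)\ge e^{-K(t-\tau)}G_{t-\tau}*w(\tau)$. Divide by $h$ and let $h\to0$.

(iii) Since $0\le f\le Ku$, we have $G_{t-s}*H\le u(t)\le e^{K(t-s)}G_{t-s}*H$. Thus, on bounded time intervals, $|u-H|$ is dominated by a fixed integrable function of $x$. So is $f(t,u)$, because $f(t,u)\le K|u-H|$ by \eqref{f-bound}. In particular, the integral in \eqref{speed} is continuous in $t$. Now subtract $H$ from \eqref{duhamel} with $\tau=s$ and integrate in $x$. As $G_{t-s}*H-H$ is odd, this gives $m(t)=\int_s^t\int_\R f(r,u)\,dx\,dr$. Finally, the two sides of \eqref{balance} agree at $x=0$ and both have derivative $1$ in $x$.
\end{proof}

\section{The Width Estimate}\label{sec-width}

The following theorem is the core of the paper.

\begin{thm}\label{thm-width}
There are $\nu,A,M>0$ such that, for all $t>s$ and $x\in\R$,
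\[
m'(t)\le M,\qquad u(t,x+m(t))\le e^{-\nu(x-A)},\qquad1-u(t,x+m(t))\le e^{\nu(x+A)}.
\]
\end{thm}

Set $\mu=\frac1{2L}\int_\theta^1f_{\inf}(u)\,du>0$. By \eqref{f-bound}, we can fix $\la\in(\theta,1)$ so close to $\theta$ that the first inequality below holds. Since $f_{\inf}>0$ on $[\la,1)$ and $f_{\inf}'(1)<0$, the second then holds for some $\be>0$:
\begin{equation}\label{two-ranges}
f(t,u)\le\mu^2u\quad\text{for }u\in[0,\la],\qquad f(t,u)\ge\be(1-u)\quad\text{for }u\in[\la,1].
\end{equation}
We first bound the speed of the center of mass from below in two ways.

\begin{lem}\label{lem-speed}
\begin{itemize}
\item[\rm(i)] If $t\ge s+1$, then $m'(t)\ge2\mu$.
\item[\rm(ii)] If $u(t,x)\ge\la$, then $m'(t)\ge\be(x-m(t))$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{speed} and Lemma \ref{lem-basic}(i), $m'(t)\ge\frac1L\int_\R f_{\inf}(u)|u_x|\,dx=2\mu$.

(ii) We have $u(t,\cdot)\ge\la$ on $(-\infty,x]$. So \eqref{speed}, \eqref{two-ranges} and \eqref{balance} give
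\[
m'(t)\ge\be\int_{-\infty}^x(1-u(t,z))\,dz\ge\be(x-m(t)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-width}]
\emph{Ahead of the center.} Put
\[
R=\frac{K+\mu^2}{\be\mu},\qquad y(t)=R+\int_s^t\max\{m'(r),2\mu\}\,dr,\qquad a(t)=\mu y'(t)-\mu^2.
\]
By Lemma \ref{lem-speed}(i), $m+R\le y\le m+R+2\mu$. We claim that
\begin{equation}\label{key}
f(t,u(t,x))\le a(t)\,u(t,x)\quad\text{for }x\ge y(t).
\end{equation}
If $u(t,x)\le\la$, this follows from \eqref{two-ranges}, because $a\ge\mu^2$. If $u(t,x)>\la$, then Lemma \ref{lem-speed}(ii) gives $y'(t)\ge m'(t)\ge\be R$. Hence $a(t)\ge K$, and \eqref{key} follows from \eqref{f-bound}.

Thus $u$ is a subsolution of $w_t=w_{xx}+a(t)w$ in the region $x>y(t)$, while $w=e^{-\mu(x-y(t))}$ is a solution. On the boundary of this region, $u\le1=w$ at $x=y(t)$ and $u=0$ at $t=s$. The maximum principle yields
\begin{equation}\label{ahead}
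u(t,x)\le e^{-\mu(x-y(t))}.
\end{equation}
This holds for all $x$, since it is trivial for $x\le y(t)$.

\emph{Balance of mass.} By \eqref{balance} at $x=m(t)$, together with \eqref{ahead} and $u\le1$,
\begin{equation}\label{mass}
\int_{-\infty}^{m(t)}(1-u)\,dx=\int_{m(t)}^\infty u\,dx\le B:=R+2\mu+\frac1\mu.
\end{equation}
Hence $m'\le M:=2KB$, by \eqref{speed} and \eqref{f-bound}. Since $u$ is monotone, \eqref{mass} also gives $(m(t)-x)(1-u(t,x))\le B$ for $x<m(t)$. Therefore $u\ge\la$ for $x\le m(t)-A$, where $A=B/(1-\la)$.

\emph{Behind the center.} Choose $\nu\in(0,\mu]$ with $\nu^2+M\nu\le\be$. In the region $x<m(t)-A$, the function $1-u$ is a subsolution of $w_t=w_{xx}-\be w$ by \eqref{two-ranges}, while $w=e^{\nu(x-m(t)+A)}$ is a supersolution. On the boundary, $1-u\le1=w$ at $x=m(t)-A$ and $1-u=0$ at $t=s$. So $1-u\le w$ in this region, and trivially outside it. This is the third estimate of the theorem. The second is trivial for $x\le A$. For $x\ge A$ it follows from \eqref{ahead}, because $\nu\le\mu$ and $y-m\le A$.
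\end{proof}

\section{Steepness and Decay Estimates}\label{sec-steep}

For $t>s$, let $\xi(t;s)$ be the unique point where $u(t,\cdot;s)=\theta$, and define the profile
\[
\psi(t,x;s)=u(t,x+\xi(t;s);s).
\]
Since $u_x<0$ and $f(t,\theta)=0$, the implicit function theorem shows that $\xi(\cdot;s)$ is $C^1$, with
\begin{equation}\label{xi-prime}
\xi'(t;s)=-\frac{\psi_{xx}(t,0;s)}{\psi_x(t,0;s)}.
\end{equation}

\begin{thm}\label{thm-profile}
There are $c>0$ and a continuous decreasing function $\al:[0,\infty)\to(0,\infty)$ such that, for $t\ge s+2$,
\begin{itemize}
\item[\rm(i)] $\psi_x(t,x;s)\le-\al(|x|)$ for all $x\in\R$;
\item[\rm(ii)] $|\xi'(t;s)|\le L^2/\al(0)$;
\item[\rm(iii)] $\psi(t,x;s)\ge v(x)$ for $x\le0$ and $\psi(t,x;s)\le v(x)$ for $x\ge0$, with $v$ as in \eqref{def-v}.
\end{itemize}
\end{thm}

\begin{proof}
Define $D>A$ by $e^{-\nu(D-A)}=\frac12\min\{\theta,1-\theta\}$. By Theorem \ref{thm-width}, at every time after $s$ we have $|\xi-m|\le D$, and $-u_x$ has mass at least $\frac12$ on $[m-D,m+D]$.

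(i) Every point of $[m(t-1)-D,m(t-1)+D]$ lies within $2D+M$ of $\xi(t;s)$. So Lemma \ref{lem-basic}(ii) with $\tau=t-1$ gives
\[
-\psi_x(t,x;s)\ge\tfrac12e^{-K}G_1(|x|+2D+M)=:\al(|x|).
\]

(ii) Combine \eqref{xi-prime}, part (i) and Lemma \ref{lem-basic}(i).

(iii) Let $c=\min\{\nu/2,\al(4D)\}$. For $0\le x\le4D$, part (i) gives $\psi\le\theta-cx\le\theta e^{-cx}$. For $x\ge4D$, Theorem \ref{thm-width} gives
\[
\psi\le e^{-\nu(x-D-A)}\le\theta e^{-\nu(x-2D)}\le\theta e^{-cx}.
\]
The same two lines, applied to $1-\psi(t,-x;s)$ with $1-\theta$ in place of $\theta$, prove the bound for $x\le0$.
\end{proof}

\section{Fronts in Time Heterogeneous Media}\label{sec-front}

Part (1) of Theorem \ref{thm-main} now follows by compactness. For periodic and random media we also need the limit to be independent of the subsequence. This comes from the classical fact that a profile issued from Heaviside data flattens as it ages.

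\begin{lem}\label{lem-monotone}
If $s'<s<t$, then $\psi(t,x;s)\le\psi(t,x;s')$ for $x\ge0$, and the reverse inequality holds for $x\le0$. In particular, $\lim_{s\to-\infty}\psi(t,x;s)$ exists.
\end{lem}

\begin{proof}
Fix $h\in\R$ and let $w(r,x)=u(r,x+h;s)-u(r,x;s')$ for $r\ge s$. Then $w_r=w_{xx}+q(r,x)w$ with $|q|\le K$. Also, $w(s,x)\ge0$ for $x\le-h$ and $w(s,x)\le0$ for $x>-h$. Write $w=w_1-w_2$, where $w_1,w_2\ge0$ solve the same linear equation and start from the positive and negative parts of $w(s,\cdot)$. The function
\[
W(r,x,z)=w_1(r,x)w_2(r,z)-w_1(r,z)w_2(r,x)
\]
is bounded for $s\le r\le t$ and solves $W_r=W_{xx}+W_{zz}+(q(r,x)+q(r,z))W$. It vanishes for $x=z$. It is nonnegative for $r=s$ and $x<z$, since the second product is then zero. By the weak maximum principle in the half-plane $x<z$, we get $W(t,x,z)\ge0$ there. But $w(t,x)<0<w(t,z)$ would imply $W(t,x,z)<0$. So $w(t,\cdot)$ never takes a negative value to the left of a positive one.

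As $h$ is arbitrary, the same is true of $d_b(x)=\psi(t,x+b;s)-\psi(t,x;s')$ for every $b\in\R$. If $d_0(x)>0$ for some $x>0$, then $d_b(0)<0<d_b(x)$ for small $b>0$. If $d_0(x)<0$ for some $x<0$, then $d_b(x)<0<d_b(0)$ for small $b<0$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) By Lemma \ref{lem-basic}(i), equation \eqref{main-eqn} and Theorem \ref{thm-profile}(ii), the functions
\[
u(t,x+\xi(0;s);s)\quad\text{and}\quad\xi(t;s)-\xi(0;s),\qquad s<-2,
\]
are Lipschitz for $t\ge s+2$, with constants independent of $s$. Along some sequence $s_n\to-\infty$ they converge locally uniformly to functions $u(t,x)$ and $\xi(t)$, with $\xi$ Lipschitz and $\xi(0)=0$. The limit $u$ satisfies \eqref{duhamel} for all $\tau<t$, so it is a classical solution of \eqref{main-eqn} on $\R\times\R$.

The profile $\psi(t,x):=u(t,x+\xi(t))$ is the limit of $\psi(t,x;s_n)$. The $x$-derivatives converge too, since the second derivatives are uniformly bounded. Hence $\psi(t,0)=\theta$, and $\psi$ satisfies (i) and (iii) of Theorem \ref{thm-profile} for all $t\in\R$. This shows that $u$ is a transition front with properties (i), (ii) and (iv). By the implicit function theorem $\xi$ is $C^1$, and (iii) holds because $\xi$ is Lipschitz.

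(2) By Lemma \ref{lem-monotone} and the computation in \eqref{xi-prime}, the front just constructed satisfies
\begin{equation}\label{canonical}
\psi(t,x)=\lim_{s\to-\infty}\psi(t,x;s),\qquad\xi(t)=-\int_0^t\frac{\psi_{xx}(r,0)}{\psi_x(r,0)}\,dr.
\end{equation}
If $f$ is $T$-periodic, then $\psi(t+T,x;s+T)=\psi(t,x;s)$. By \eqref{canonical}, both $\psi$ and $\xi'$ are $T$-periodic. With $c_T=\xi(T)/T$, the function $c_Tt-\xi(t)$ is therefore $T$-periodic and bounded. It follows that
\[
\Phi(t,x):=u(t,x+c_Tt)=\psi(t,x+c_Tt-\xi(t))
\]
has all the stated properties.
\end{proof}

\section{Fronts in Random Media}\label{sec-random}

For each $\om$, we apply the above construction to \eqref{random-eqn} and add $\om$ to the notation.

\begin{proof}[Proof of Theorem \ref{thm-random}]
(1) Put $\Psi(x,\om)=\psi(0,x;\om)$ and $\gamma(\om)=-\Psi_{xx}(0,\om)/\Psi_x(0,\om)$. Since $\psi(t,x;s,\om)=\psi(0,x;s-t,\si_t\om)$, formula \eqref{canonical} gives
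\begin{equation}\label{cocycle}
u(t,x;\om)=\Psi(x-\xi(t;\om),\si_t\om),\qquad\xi(t;\om)=\int_0^t\gamma(\si_r\om)\,dr.
\end{equation}
It remains to check measurability. The function $u(0,x;-n,\om)$ is jointly measurable in $(x,\om)$, being the limit of the Picard iterates for \eqref{duhamel} (with $f$ replaced by $0$ outside $[0,1]$). The point $\xi(0;-n,\om)$ is measurable, because it is at most $x$ exactly when $u(0,x;-n,\om)\le\theta$. Hence $\Psi(x,\om)=\lim_{n\to\infty}\psi(0,x;-n,\om)$ is measurable. So is $\gamma$, by taking difference quotients, and so is $\xi$, by \eqref{cocycle}.

(2) The function $\sup_{t\in\R}|\gamma(\si_t\om)|=\sup_{t\in\Q}|\xi'(t;\om)|$ is finite, measurable and invariant. It is thus almost surely constant, and $\gamma\in L^\infty(\Om)$. Birkhoff's ergodic theorem, applied to $\gamma$ and to $\Psi(x,\cdot)$ for $x\in\Q$, gives the two limits with $c^*=\int_\Om\gamma\,dP$ and $\Psi^*(x)=\int_\Om\Psi(x,\om)\,dP$. By dominated convergence, the monotone function $\Psi^*$ is continuous and has limits $1$ and $0$, so it lies in $C^b_{\rm unif}(\R)$. Monotonicity in $x$ extends the convergence from $x\in\Q$ to all $x\in\R$.

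(3) As $\om'\to\om$, we have $f(\si_t\om',u)\to f(\si_t\om,u)$ uniformly for $u\in[0,1]$ and bounded $t$. Apply Gronwall's inequality to \eqref{duhamel}, using the Lipschitz constant that belongs to $\om$. It shows that the solution at a given later time depends continuously, in the supremum norm, on $\om$ and on the $[0,1]$-valued initial datum. For the solutions considered here, which are strictly decreasing and uniformly continuous in $x$, the same then holds for the point where $u=\theta$ and for the profile centered there.

In particular, each map $\om\mapsto\psi(0,\cdot;-n,\om)\in C^b_{\rm unif}(\R)$, $n\ge1$, is continuous. For fixed $\om$, these profiles converge to $\Psi(\cdot,\om)$ uniformly in $x$, because they are monotone and the limit is continuous with the same values at $\pm\infty$. By Baire's theorem \cite[Theorem 48.5]{Mu00}, a pointwise limit of a sequence of continuous maps from a Baire space to a metric space has a dense set of continuity points. So the continuity points of $\om\mapsto\Psi(\cdot,\om)$ form a dense $G_\delta$ set $\mathcal C$.

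For $t\ge0$, the profile $\Psi(\cdot,\si_t\om)$ is obtained by solving \eqref{random-eqn} on $[0,t]$ from $\Psi(\cdot,\om)$ and centering. Since $\si_t$ is a homeomorphism, the continuous dependence above gives $\si_t\mathcal C\subset\mathcal C$. Hence $\Om_0=\bigcap_{t\in\R}\si_t\mathcal C=\bigcap_{n\ge0}\si_n\mathcal C$ is an invariant dense $G_\delta$ set contained in $\mathcal C$.
\end{proof}

\end{document}
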